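# Data-Derived Weak Compressibility via Confidence Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of i.i.d. sources on a countable alphabet is data-derived weakly compressible if it has a universal code whose convergence can be certified, to any accuracy and confidence, from the sample alone. Santhanam, Anantharam and Szpankowski showed that this holds exactly when no source in the class is *deceptive*. We give an elementary proof of the full theorem in about a page. To each sample we attach the set of sources that match its letter frequencies to within a tolerance. The code is a mixture of codes for these sets, and the stopping rule waits until it is good for every source in an observed set. The only deviation bound needed is Chebyshev's inequality. The same argument determines when the entropy admits a data-derived upper bound.

## 1 Introduction and Motivation

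On an infinite alphabet, a universal code may have vanishing per-symbol redundancy for every source in a model class, while the rate of convergence depends on the source (Davisson, 1973; Kieffer, 1978). The user does not know the source, and so cannot tell from such a guarantee whether a given sample is long enough. One would like the sample itself to answer this question.

Building on work on insurability by Santhanam and Anantharam (2015), Santhanam, Anantharam and Szpankowski (2022) formalized this requirement as *data-derived weak compressibility* (d.w.c.). They call a source *deceptive* if the asymptotic per-symbol redundancy of its $\ell_1$ neighborhoods in the class does not vanish as the neighborhoods shrink. Their main theorem, Theorem 4 below, says that *a class is d.w.c. iff it contains no deceptive source*.

Theirs is the only proof we know of, and most of it concerns sufficiency (their Section 7 and Appendices E–G). For each accuracy, it extracts a countable cover of the class by the Lindelöf property and shows that the members of the cover are tight. It then selects a member by tests involving interpolated percentiles, and bounds the chance of a wrong selection with an exponential inequality for empirical distributions that are concentrated on small letters. The following example shows the obstacle behind these steps, and the way around it.

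**Example 1 (Flat sources).** Let $p$ be uniform on $\{1,\dots,M\}$. A sample of size $n$ misses at least $M-n$ letters, so its empirical distribution is at $\ell_1$ distance at least $2(1-n/M)$ from $p$. Thus no sample size makes the $\ell_1$ error small for all sources.

The largest error in a *single letter* behaves differently. For every source on a countable alphabet, the variances of the letter frequencies add up to at most $1/n$. The largest error therefore exceeds $\gamma$ with probability at most $1/(n\gamma^2)$, whatever the source. ∎

We accordingly form confidence sets letter by letter. They contain the true source with a probability that is uniformly high, which keeps the stopping rule from erring. They shrink in $\ell_1$ only at a source-dependent rate, but that suffices to make the rule stop. Since they are indexed by finite strings, there are countably many of them, and a single mixture codes optimally for all. No subcover, tightness argument, percentile or exponential bound is needed.

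The individual tools are classical. Confidence sequences, and sequential tests based on the empirical distribution, go back to Darling and Robbins (1967, 1968). Bounding a functional by its worst value over a distribution-free confidence set is the neighborhood procedure of Donoho (1988). The passage from letterwise to $\ell_1$ convergence is the argument of Scheffé (1947). Our contribution is to let one family of confidence sets supply both the code and the stopping rule.

A closely related line of work describes testable hypotheses topologically (Dembo and Peres, 1994). In particular, Genin and Kelly (2017) and Boeken et al. (2026) relate one-sided error control to open sets, and Wu and Santhanam (2020) obtain stopping rules from nested identifiable subclasses. One could approach Theorem 4 through these results, at the cost of importing their proofs and constructing the code separately. We use none of them.

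Section 2 sets up the problem, Section 3 proves the one fact about compression that we need, and Section 4 states the theorem. Necessity and sufficiency are proved in Sections 5 and 6. Appendix A, on which the theorem does not depend, treats the entropy problem.

## 2 Formulation of the Problem

The definitions here and in Section 4 are those of Santhanam et al. (2022).

### 2.1 Notations

**Strings.** Let $\mathbb N=\{1,2,\dots\}$, and let $\mathbb N^*$ be the countable set of finite strings over $\mathbb N$. For a nonempty string $\mathbf x$, let $t_{\mathbf x}(a)$ be the fraction of its entries equal to $a$. The first $n$ observations form the string $X^n$.

**Sources and codes.** Throughout, $\mathcal P$ is an arbitrary collection of probability distributions on $\mathbb N$. Its members may have infinite entropy. We use the same letter for a distribution and for the i.i.d. measure it induces. A *code* is any probability measure $q$ on $\mathbb N^\infty$, and $q(\mathbf x)$ is the probability of the sequences that begin with $\mathbf x$.

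**Redundancy.** For a source $r$ and a code $q$, put
$$
D_n(r\|q):=E_r\log_2\frac{r(X^n)}{q(X^n)}\in[0,\infty].
$$
For $S\subseteq\mathcal P$, put
$$
R(S,q):=\limsup_{n\to\infty}\,\sup_{r\in S}\frac1nD_n(r\|q),
\qquad
R(S):=\inf_q R(S,q),
$$
where a supremum over the empty set is $0$. The quantity $R(S)$ is the *asymptotic per-symbol redundancy* of $S$. It is nondecreasing in $S$.

### 2.2 Compression in the Data-Derived Sense

A *stopping rule* is a map $\tau:\mathbb N^*\to\{0,1\}$ that, once equal to $1$ on a string, equals $1$ on all its extensions. It is *universal* for $\mathcal P$ if, under every $p\in\mathcal P$, almost surely $\tau(X^n)=1$ for some $n$.

**Definition 1.** The class $\mathcal P$ is *d.w.c.* if there is a code $q$ with the following property. For all $\delta>0$ and $0<\eta<1$, some universal stopping rule $\tau$ satisfies
$$
p\Big(\exists n:\ \tau(X^n)=1\ \text{ and }\ \tfrac1nD_n(p\|q)>\delta\Big)<\eta
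\qquad\text{for all }p\in\mathcal P. \tag{1}
$$
On the event in (1), the rule is called *$\delta$-premature* for $p$.

## 3 Background

Mixing countably many codes costs only a constant relative to each of them. This device is standard in universal compression (see Ryabko, 1984), and Santhanam et al. (2022) use it as well. We need it in the following form.

**Lemma 2.** *For any $S_1,S_2,\ldots\subseteq\mathcal P$, there is a code $q^*$ with $R(S_j,q^*)=R(S_j)$ for every $j$.*

**Proof.** For $j,m\ge1$, choose a code $q_{j,m}$ with $R(S_j,q_{j,m})\le R(S_j)+1/m$, and let
$$
q^*:=\sum_{j,m\ge1}2^{-j-m}q_{j,m}.
$$
Since $q^*\ge2^{-j-m}q_{j,m}$, we have $D_n(r\|q^*)\le D_n(r\|q_{j,m})+j+m$ for all $r$ and $n$. Hence $R(S_j)\le R(S_j,q^*)\le R(S_j)+1/m$ for every $m$. ∎

## 4 Characterization of d.w.c. Model Classes

For $p\in\mathcal P$ and $\epsilon>0$, define the neighborhood
$$
B(p,\epsilon):=\{r\in\mathcal P:\|p-r\|_1<\epsilon\}.
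$$

**Definition 3.** A source $p\in\mathcal P$ is *deceptive* if $\lim_{\epsilon\downarrow0}R(B(p,\epsilon))>0$.

**Theorem 4 (Santhanam, Anantharam and Szpankowski, 2022).** *A collection $\mathcal P$ of probability distributions on $\mathbb N$ is d.w.c. iff none of its members is deceptive.*

## 5 Necessity Part of Theorem 4

As in the original proof, the idea is that a rule which is likely to have stopped under $p$ is also likely to have stopped under nearby sources. Passing to a finite set of strings makes this immediate.

Suppose $\mathcal P$ is d.w.c. with code $q$. Fix $p\in\mathcal P$, $\delta>0$ and $0<\eta<1$, and let $\tau$ be a universal stopping rule satisfying (1). Since $p(\tau(X^n)=1)\to1$, there are an $n$ and a *finite* set $A\subseteq\mathbb N^n$ such that $\tau=1$ on $A$ and $p(A)>\eta$.

The probability $r(A)$ is a polynomial in finitely many of the numbers $r(a)$, so it is $\ell_1$-continuous in $r$. Thus there is an $\epsilon>0$ such that $r(A)>\eta$ for all $r\in B(p,\epsilon)$.

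If such an $r$ had $\frac1iD_i(r\|q)>\delta$ for some $i\ge n$, then $\tau$ would be $\delta$-premature for $r$ whenever $X^n\in A$, contradicting (1). Therefore $R(B(p,\epsilon))\le\delta$. As $\delta$ was arbitrary, $p$ is not deceptive. ∎

## 6 Sufficiency Part of Theorem 4

Suppose no member of $\mathcal P$ is deceptive. We construct in turn the confidence sets, the code and the stopping rule.

### 6.1 Countably Many Confidence Sets

For $k\ge1$ and a string $\mathbf x$ of length $8^k$, let
$$
C(\mathbf x):=\big\{r\in\mathcal P:\ |r(a)-t_{\mathbf x}(a)|\le2^{-k}\text{ for all }a\in\mathbb N\big\}.
$$
Write $C_k:=C(X^{8^k})$ for the set determined by the first $8^k$ observations. Fix $p\in\mathcal P$.

**The sets rarely miss $p$.** Under $p$, the frequency of the letter $a$ among $8^k$ observations has mean $p(a)$ and variance at most $8^{-k}p(a)$. Chebyshev's inequality and a union bound give
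$$
p(p\notin C_k)\le\sum_{a}4^k\,8^{-k}p(a)=2^{-k}. \tag{2}
$$

**The sets that contain $p$ shrink to $p$.** If $p$ and $r$ both lie in $C_k$, then $p(a)-r(a)\le2^{1-k}$ for every $a$. Since both have total mass $1$,
$$
\|p-r\|_1=2\sum_a\big(p(a)-r(a)\big)^+\le2\sum_a\min\{p(a),2^{1-k}\}. \tag{3}
$$
The right side depends only on $p$ and $k$. It tends to $0$ as $k\to\infty$, by dominated convergence.

### 6.2 Construction of the Code $q^*$

There are countably many strings, so Lemma 2 provides a code $q^*$ with
$$
R(C(\mathbf x),q^*)=R(C(\mathbf x))\qquad\text{for every set }C(\mathbf x). \tag{4}
$$
This code depends on neither $\delta$ nor $\eta$.

### 6.3 Description of the Stopping Rule $\tau$

Given $\delta>0$ and $0<\eta<1$, choose $K\in\mathbb N$ with $2^{-K}<\eta$. Set $\tau(X^n)=1$ iff there is a $k>K$ with $8^k\le n$ such that
$$
\tfrac1iD_i(r\|q^*)\le\delta\qquad\text{for all }r\in C_k\text{ and all }i\ge n. \tag{5}
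$$
Condition (5) involves the data only through $C_k$, which is determined by $X^n$. If it holds for $n$, it holds for every larger $n$. So $\tau$ is a stopping rule. We verify its two required properties under an arbitrary $p\in\mathcal P$.

#### 6.3.1 $\tau$ Stops With Probability 1

Since $p$ is not deceptive, there is an $\epsilon>0$ with $R(B(p,\epsilon))<\delta$. Take any $k>K$ for which the right side of (3) is less than $\epsilon$. On the event $p\in C_k$ we have $C_k\subseteq B(p,\epsilon)$, so (4) gives
$$
R(C_k,q^*)=R(C_k)\le R(B(p,\epsilon))<\delta.
$$
By the definition of the limit superior, (5) then holds for all large $n$, and $\tau$ stops. By (2), $\tau$ therefore stops with probability at least $1-2^{-k}$. Since $k$ can be taken arbitrarily large, $\tau$ stops almost surely.

#### 6.3.2 $\tau$ Is $\delta$-Premature With Probability Less Than $\eta$

Suppose $\tau(X^n)=1$ and $\frac1nD_n(p\|q^*)>\delta$. Then (5) holds for some $k>K$, and taking $i=n$ shows that $p\notin C_k$. By (2), the event in (1) thus has probability at most
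$$
\sum_{k>K}p(p\notin C_k)\le2^{-K}<\eta.
$$
Hence $\mathcal P$ is d.w.c., and Theorem 4 is proved. ∎

## Appendix A. Data-Derived Upper Bounds on Entropy

Santhanam et al. (2022, Section 2.5) leave open the problem of bounding the entropy from above in the data-derived sense. The case $f(p)=H(p)$ of the next proposition says exactly when this is possible. The construction is a sequential form of the procedure of Donoho (1988).

**Proposition 5.** *Let $f:\mathcal P\to[0,\infty]$ and $0<\eta<1$. The following are equivalent.*

1. *There are a map $\hat f:\mathbb N^*\to\mathbb R$ and a universal stopping rule $\tau$ such that*
$$
p\big(\exists n:\ \tau(X^n)=1\text{ and }\hat f(X^n)<f(p)\big)<\eta\qquad\text{for all }p\in\mathcal P.
$$
2. *Every $p\in\mathcal P$ has a neighborhood $B(p,\epsilon)$ on which $f$ is bounded.*

**Proof.** Assume the first statement and fix $p$. Choose $A$ and $\epsilon$ as in Section 5. Each $r\in B(p,\epsilon)$ has $r(A)>\eta$, so some $\mathbf x\in A$ must satisfy $\hat f(\mathbf x)\ge f(r)$. Thus $f\le\max_{\mathbf x\in A}\hat f(\mathbf x)<\infty$ on $B(p,\epsilon)$.

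Conversely, assume the second statement and choose $K$ with $2^{-K}<\eta$. Stop at time $8^k$ for the first $k>K$ such that $\sup_{r\in C_k}f(r)$ is finite. Let $\hat f$ equal this supremum from then on, and $0$ before.

Under $p$, an error requires $p\notin C_k$ for some $k>K$, which by (2) has probability less than $\eta$. By (3), for all large $k$ the event $p\in C_k$ places $C_k$ inside a neighborhood on which $f$ is bounded. The rule therefore stops with probability at least $1-2^{-k}$ for all large $k$, and hence almost surely. ∎
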